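% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=1200
\NoRunningHeads
\def\n#1{{\frak n}_{\kappa}^{#1}}
\def\dom{\operatorname{dom}}
\def\cof{\operatorname{cof}}
\def\res{\restriction}

\topmatter
\title
Patterns of Baire Numbers
\endtitle

\abstract
For a regular cardinal $\kappa$, the Baire number of $(2^\theta)_\kappa$ is a non-increasing function of $\theta$ with finitely many values. For $\kappa=\omega$ and for strongly inaccessible $\kappa$, we determine exactly which functions can be forced over a model of GCH without changing cofinalities or adding sequences of length $<\kappa$. In particular, for $\kappa=\omega$ the number of values can be any positive integer, which settles the case left open by Landver. The construction works for every regular $\kappa$. For $\kappa>\omega$ it can make the function drop at singular cardinals, which is impossible for $\kappa=\omega$.
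\endabstract
\endtopmatter

\document

The Baire number of a space without isolated points is the least number of dense open sets needed to obtain an empty intersection. Fix a regular cardinal $\kappa$, and call a set {\it small\/} if it has size $<\kappa$. We write $Fn_\kappa(X,Y)$ for the set of small partial functions from $X$ to $Y$, ordered by extension, and $Fn(X)$ for $Fn_\kappa(X,2)$. For a cardinal $\theta\geq\kappa$, the space $(2^\theta)_\kappa$ has one basic open set for each $t\in Fn(\theta)$, namely the set of all $y:\theta\to2$ extending $t$. Its Baire number is denoted by $\n\theta$. Equivalently, $\n\theta$ is the least size of a family of dense subsets (or of maximal antichains) of $Fn(\theta)$ such that no $y:\theta\to 2$ extends a member of each. We shall use the following ([L] \S1; see also [L2]).

\proclaim{Facts}
1. $\kappa^+\leq\n\theta\leq2^\kappa$, and $\n\theta=\kappa^+$ whenever $2^{<\kappa}>\kappa$.\newline
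2. The function $\theta\mapsto\n\theta$ is non-increasing, so it has finitely many values.\newline
3. If $\lambda$ is its least value, then $\n\theta=\lambda$ for all $\theta\geq\lambda$.
\endproclaim

The function is therefore described by a finite sequence of cardinals
$$
\kappa=\theta_0<\theta_1<\dots<\theta_m\leq\lambda_m<\dots<\lambda_1<\lambda_0,
\qquad \kappa<\lambda_m, \tag{$*$}
$$
where $\n\theta=\lambda_i$ for $\theta_i\leq\theta<\theta_{i+1}$ (with $\theta_{m+1}=\infty$). We call any sequence of the form $(*)$ a {\it pattern}, and $\theta_1,\dots,\theta_m$ its {\it drops}. The sequence that describes $\theta\mapsto\n\theta$ is the {\it pattern of\/} $\kappa$.

Miller [M] showed that ${\frak n}_\omega^\omega$ has uncountable cofinality, while ${\frak n}_\omega^{\omega_1}$ can be $\aleph_\omega$. Landver [L2] proved that for $\kappa>\omega$ the number $m+1$ of values can be any positive integer. In his models the drops are successor cardinals and the values have cofinality $>\kappa^+$. He left the case $\kappa=\omega$ open, and showed that his argument breaks down there. Later Fuchino, Shelah and Soukup [FSS] introduced pseudo-products, in which supports are large but an extension may alter only finitely many old coordinates. They obtained models of Martin's axiom for $Fn_\omega(\omega,2)$, or for $Fn_\omega(\omega_1,2)$, together with a stick principle at the next cardinal; these have a drop at $\omega_1$, respectively $\omega_2$. Their idea is the starting point for the following theorem.

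\proclaim{Theorem}
Let $\kappa$ be a regular cardinal, and consider the following conditions on a pattern.
\roster
\item"(a)" $\cof(\lambda_0)>\kappa$, and $\cof(\lambda_i)\geq\kappa$ for every $i\leq m$.
\item"(b)" No drop is the successor of a cardinal of cofinality $<\kappa$. If $\kappa=\omega$, every drop is regular.
\endroster
1. Assume GCH. Every pattern satisfying {\rm(a)} and {\rm(b)} is the pattern of $\kappa$ in a forcing extension that preserves cofinalities, adds no small sets of ordinals, and satisfies $2^\kappa=\lambda_0$.\newline
2. If $\kappa=\omega$ or $\kappa$ is strongly inaccessible, then the pattern of $\kappa$ satisfies {\rm(a)} and {\rm(b)}.
\endproclaim

Thus for $\kappa=\omega$ the only restrictions on $(*)$ are that the drops be regular and that $\cof(\lambda_0)>\omega$. For instance, for any $m\geq1$ it is consistent that ${\frak n}_\omega^{\aleph_k}=\aleph_{2m-k}$ for all $k\leq m$. This answers the question of [L2]. For uncountable $\kappa$ the drops may be singular: it is consistent that ${\frak n}_{\omega_1}^{\aleph_k}=\aleph_{\omega+2}$ for $1\leq k<\omega$, while ${\frak n}_{\omega_1}^{\aleph_\omega}=\aleph_{\omega+1}$. For successor $\kappa$ we have only a partial converse to part 1; see Remark 2.

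Regular drops will be obtained from several pseudo-products side by side. Singular drops need an additional device, which we call promises. To preserve $\kappa^+$ in their presence we use a fusion guided by $\diamondsuit_\kappa$, in the manner of [Ka] and of the lemma of Miller in [L2]. A reader interested only in $\kappa=\omega$ may ignore promises.

Until part 1 is proved, assume GCH and fix a pattern satisfying (a) and (b). If $m=0$, it is standard that $Fn(\lambda_0)$ works, so let $m\geq1$. If $\kappa>\omega$ we also assume $\diamondsuit_\kappa$, which can be arranged by first adding a Cohen subset of $\kappa$.

\definition{Definition}
For $i<m$, let $L_i=\{\theta_{i+1}\}$ if $\theta_{i+1}$ is regular. If $\theta_{i+1}$ is singular, let $L_i$ be a cofinal subset of $\theta_{i+1}$ of order type $\cof(\theta_{i+1})$, consisting of successors of regular cardinals above $\theta_i$ and above $\cof(\theta_{i+1})$. Let $L_m=\{\lambda_m^+\}$. The members of $L_0\cup\dots\cup L_m$ are the {\it levels}. Choose pairwise disjoint sets of ordinals $I_\mu$, with $|I_\mu|=\lambda_i$ for $\mu\in L_i$. Their union $I$ is the set of {\it coordinates}. The sets of coordinates of level $\leq\rho$ and of level $>\rho$ are $I_{\leq\rho}$ and $I_{>\rho}$. For functions $f,g$ with the same domain $\subset I$, write $f\approx g$ if they differ on only finitely many levels.

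A {\it condition\/} is a triple $p=(s_p,A_p,\Pi_p)$ such that:
\roster
\item $s_p$ is a partial function from $I$ to $2$, and $A_p\subset I\setminus\dom(s_p)$. The coordinates in $\dom(s_p)$ are {\it determined}, and those in $A_p$ are {\it free}.
\item The set $\dom(p)=\dom(s_p)\cup A_p$ meets each $I_\mu$ in fewer than $\mu$ points.
\item $\Pi_p$ is a set of at most $\kappa$ nonempty members of $Fn(A_p)$ with pairwise disjoint domains, the {\it promises\/} of $p$. If $\kappa=\omega$, then $\Pi_p=\emptyset$.
\endroster
Let $[p]$ be the set of all $x:I\to2$ such that $s_p\subset x$ and $x\res\dom(u)\approx u$ for every $u\in\Pi_p$. Put $q\leq p$ if
$$
\dom(q)\supset\dom(p),\qquad [q]\subset[p],\qquad |A_p\cap\dom(s_q)|<\kappa .
$$
This implies $s_q\supset s_p$. Put $q\leq_0p$ if $q\leq p$ and $A_p\subset A_q$. Let $P$ and $P_0$ be the set of conditions preordered by $\leq$ and by $\leq_0$, respectively.
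\enddefinition

The model will be a $P$-generic extension; $P_0$ is only a tool. For regular $\rho$ there are fewer than $\rho$ levels $\leq\rho$, so $|\dom(p)\cap I_{\leq\rho}|<\rho$ for every $p$. By GCH and (b), if $\mu\in L_i$ and $i<m$, then $\nu^{<\kappa}<\mu$ for all $\nu<\mu$. We record three more observations.

(A) For $X\subset I$, the condition $p\res X$ is obtained by restricting $s_p$, $A_p$ and all promises to $X$. Conditions with disjoint domains have an obvious union. The relation $f\approx g$ holds if and only if it holds both on $X$ and off $X$. Hence $q\leq p$ if and only if $q\res X\leq p\res X$ and $q\res(I\setminus X)\leq p\res(I\setminus X)$, and likewise for $\leq_0$.

(B) If $\sigma\in Fn(A_p)$ has an extension in $[p]$, let
$$
p\wedge\sigma=(\sigma,\emptyset,\emptyset)\cup p\res(I\setminus\dom(\sigma)).
$$
Then $[p\wedge\sigma]=\{x\in[p]:\sigma\subset x\}$ and $p\wedge\sigma\leq p$. Say that $p$ {\it promises\/} $\sigma$ if $\sigma\in Fn(A_p)$ and $x\res\dom(\sigma)\approx\sigma$ for all $x\in[p]$. In that case $p\wedge\sigma$ is defined, because $[p]$ is closed under changing free coordinates on finitely many levels. Restrictions of promised functions are promised, and so is the union of two compatible ones. If $p$ promises $\sigma$, $r\leq p$ and $\dom(\sigma)\subset A_r$, then $r$ promises $\sigma$ and $r\wedge\sigma\leq p\wedge\sigma$. This applies in particular when $r\leq_0p$.

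(C) Let $G$ be $P$-generic and $x_G=\bigcup_{p\in G}s_p$. Every small set of coordinates is determined by densely many conditions. So if $p\in G$ promises $\sigma$, then $x_G\res\dom(\sigma)\approx\sigma$; and if moreover $\sigma\subset x_G$, then $p\wedge\sigma\in G$. If $p$ promises functions $\sigma_\xi$ ($\xi<\kappa$) with pairwise disjoint domains, then $p$ forces that $\sigma_\xi\subset x_G$ for $\kappa$ many $\xi$. Indeed, any $r\leq p$ promises all but fewer than $\kappa$ of them.

To take limits we need a stronger order. Put $q\leq^*p$ if $q\leq p$ and, for every $u\in\Pi_p$, either $\dom(u)\subset\dom(s_q)$, or there is $v\in\Pi_q$ with $\dom(u)\subset\dom(v)$ such that $u\subset v$ in case the two domains have the same least element. This relation is transitive.

\proclaim{Lemma 1}
\roster
\item Let $r\leq p$ and $\sigma=s_r\res A_p$. There is $p'\leq_0p$ with $p'\leq^*p$ and $\dom(p')=\dom(r)$, such that $p'$ promises $\sigma$ and $p'\wedge\sigma\leq r$. If $r\leq_0p$, then $p'\leq_0r$. There is also $r'\leq r$ with $r'\leq^*p$.
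\item Every $\leq^*$-decreasing sequence of length $<\kappa$ has a $\leq^*$-lower bound. It is a $\leq_0$-lower bound if the sequence is $\leq_0$-decreasing.
\item Neither $P$ nor $P_0$ adds sequences of ordinals of length $<\kappa$.
\endroster
\endproclaim

\demo{Proof of Lemma 1}
For $\kappa=\omega$, take $p'=(s_r\setminus\sigma,A_r\cup\dom(\sigma),\emptyset)$ and $r'=r$; the rest is trivial. Let $\kappa>\omega$.

(1) Fix $x\in[r]$. Consider the family consisting of $\dom(\sigma)$ and the domains of the promises of $p$ and of $r$. Merge overlapping members, and let $\Cal G$ be the set of resulting nonempty connected components. Every point lies in at most three members of the family, so each $g\in\Cal G$ is small. Put
$$
p'=(s_r\setminus\sigma,\ A_r\cup\dom(\sigma),\ \{x\res g:g\in\Cal G\}).
$$
Then $p'\leq_0p$, $p'$ promises $\sigma$, and $p'\wedge\sigma\leq r$. If $\min(g)\in\dom(u)$ for some $u\in\Pi_p$, overwrite the promise $x\res g$ with $u$ on $\dom(u)$. This alters finitely many levels, so it does not change $[p']$, and it gives $p'\leq^*p$. If $\sigma=\emptyset$, then $p'\leq_0r$ and we take $r'=p'$. Otherwise take $r'=p'\wedge(x\res g)$, where $g$ is the component containing $\dom(\sigma)$.

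(2) Let $s$ be the union of the determined parts, and let $A$ consist of the other coordinates in the union of the domains. For $a\in A$, the domains of those promises in the sequence that involve $a$ form a chain. If there are any, let $g(a)$ be their union. It is a small subset of $A$, and two such sets are equal or disjoint. The promises that involve $\min(g(a))$ form a chain of functions, whose union $w_a$ has domain $g(a)$.

We claim that $s$, $A$ and the functions $w_a$ form the required bound. Let $u$ be a promise in the sequence. Either $\dom(u)$ is determined at some stage, and then $s\res\dom(u)\approx u$; or $\dom(u)\subset\dom(v)$ for a later promise $v$ contained in some $w_a$, and then $w_a\res\dom(u)=v\res\dom(u)\approx u$. The clause on least elements holds by construction, and the size requirements hold because $\kappa$ and the levels are regular.

(3) By (1) and (2), a $\leq^*$-decreasing sequence can be made to meet any given small family of dense open sets, in either order, and it has a lower bound in that order.
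\qed
\enddemo

Call $M$ {\it suitable\/} if it is an elementary submodel of a large $H(\chi)$, contains the objects under discussion, has size $\kappa$, includes $\kappa$, and is closed under sequences of length $<\kappa$.

\proclaim{Lemma 2}
Let $M$ be suitable, $p\in P\cap M$ and $C=I\cap M$. There is $q\leq_0p$ such that:
\roster
\item If $r\leq_0q$ and $r\in D\in M$, then $(r\res C)\cup(q\res(I\setminus C))\leq_0r'$ for some condition $r'\in D\cap M$. In particular $r\leq_0r'$.
\item Every small subset of $\dom(q)$ is included in $\dom(p')$ for some $p'\in P\cap M$.
\endroster
Consequently $q$ forces in $P_0$ that every name in $M$ for an ordinal has its value in $M$.
\endproclaim

\demo{Proof of Lemma 2}
The last sentence follows from (1), applied to the set of conditions deciding the name.

If $\kappa=\omega$, let $q$ be the union of a $\leq_0$-decreasing sequence in $M$ below $p$ that meets every dense subset of $P_0$ in $M$. Given $r$ and $D$, some term of the sequence is either below a member of $D$ or has no extension in $D$, and $r$ rules out the second alternative.

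Let $\kappa>\omega$. Write $C$ as a continuous increasing union of small sets $C_\xi$ ($\xi<\kappa$), with $C_0=\emptyset$. A condition with domain $C$ is coded by finitely many relations on $C$, whose traces on $C_\xi$ code its restriction to $C_\xi$. So $\diamondsuit_\kappa$ gives sets $D_\xi\in M$ and conditions $e_\xi$ with domain $C_\xi$ such that
$$
\{\xi<\kappa: D_\xi=D\text{ and }e_\xi=r\res C_\xi\}
$$
is stationary whenever $D\in M$ and $C\subset\dom(r)$. Note that $C_\xi,e_\xi\in M$, and that the promises of a condition in $M$ have their domains inside $C$.

We construct conditions $p_\xi\in M$, decreasing in both $\leq_0$ and $\leq^*$, and a continuous increasing sequence of small sets $F_\xi$ with $C_\xi\subset F_\xi\subset C\cap\dom(p_\xi)$. For $\eta\geq\xi$ we require that $p_\eta\res F_\xi=p_\xi\res F_\xi$, and that the domain of each promise of $p_\eta$ be included in $F_\xi$ or disjoint from it. Start with $p_0=p$ and $F_0=\emptyset$. At limits use the bound constructed in Lemma 1(2).

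At stage $\xi$, ask whether $F_\xi=C_\xi$ and there is $r\in D_\xi$ with $r\leq_0p_\xi$ and $r\res C_\xi=e_\xi$. If so, choose such an $r_\xi$ in $M$; otherwise let $r_\xi=p_\xi$. Apply Lemma 1(1) inside $M$ to the restrictions of $r_\xi$ and $p_\xi$ to $I\setminus F_\xi$, obtaining $p'$. Let $p_{\xi+1}$ be $(p_\xi\res F_\xi)\cup p'$, with any missing points of $C_{\xi+1}$ added as free coordinates. Let $F_{\xi+1}$ be the union of $F_\xi$, $C_{\xi+1}$, and the domains of those promises of $p_{\xi+1}$ that meet $C_{\xi+1}$.

Let $q$ have determined part $\bigcup_\xi s_{p_\xi}$, free part $\bigcup_\xi A_{p_\xi}$, and the promises of all the conditions $p_\xi\res F_\xi$. It is a condition, since all levels are regular and $>\kappa$. The domain of each promise of $p_\eta$ is included in $F_\xi$ for some $\xi>\eta$, and $q\res F_\xi=p_\xi\res F_\xi$. Hence $q\leq_0p_\eta$ for all $\eta$. Clause (2) is clear.

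Let $r\leq_0q$ and $r\in D\in M$. Since $F_\xi=C_\xi$ on a club, there is such a $\xi$ with $D_\xi=D$ and $e_\xi=r\res C_\xi$. Then $r$ witnesses a positive answer at stage $\xi$, so $r_\xi\in D\cap M$. On $F_\xi$ the conditions $r$ and $r_\xi$ are equal. Off $F_\xi$ we have $r\leq_0q\leq_0p_{\xi+1}\leq_0r_\xi$. By (A), $r'=r_\xi$ is as required.
\qed
\enddemo

\proclaim{Lemma 3}
Let $\rho\geq\kappa$ be a cardinal. In any extension by $P$ or by $P_0$, the range of every function $f:\rho\to V$ is included in a set of $V$ that has size $\rho$ in $V$. Hence both forcings preserve cofinalities.
\endproclaim

\demo{Proof of Lemma 3}
We may assume that the values of $f$ are ordinals. We first treat $P_0$. The case $\rho=\kappa$ follows from Lemma 2.

Let $\rho>\kappa$ be regular. An {\it upper extension\/} of $p$ is a condition obtained by adding determined or free coordinates of level $>\rho$, with no new promises. The union of a chain of at most $\rho$ upper extensions is again one. It therefore suffices to show that, for every name $\tau$ for an ordinal, some upper extension of $p$ forces $\tau$ into a given set of size $\leq\rho$.

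Otherwise we can construct a continuous chain of upper extensions $p_\beta$ of $p$ and conditions $r_\beta\leq_0p_\beta$, for $\beta<\rho^+$, such that the $r_\beta$ force distinct values for $\tau$. Here $p_{\beta+1}$ adds to $p_\beta$ the new coordinates of $r_\beta$ of level $>\rho$, determined or free just as in $r_\beta$. Let $X_\beta$ be the union of $\dom(r_\beta)\cap I_{\leq\rho}$ and the domains of the promises of $r_\beta$. Then $|X_\beta|<\rho$. As $\rho^{<\rho}=\rho$, the delta system lemma gives $\beta<\gamma$ such that $r_\beta$ and $r_\gamma$ have the same restriction to $X_\beta\cap X_\gamma$. Outside $X_\beta$, the condition $r_\beta$ has no promises and only coordinates of level $>\rho$, and similarly for $\gamma$. Moreover, each coordinate of $r_\beta$ of level $>\rho$ occurs in $r_\gamma$ with the same status. By (A),
$$
(r_\beta\res X_\beta)\cup(r_\gamma\res(I\setminus X_\beta))
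$$
is a common $\leq_0$-extension of $r_\beta$ and $r_\gamma$, a contradiction.

If $\rho$ is singular, split it into $\cof(\rho)$ sets of smaller size, and cover the image of each by a set in $V$ of size $<\rho$. Cover the list of these sets by a family in $V$ of size $\max(\cof(\rho),\kappa)$. The union of the members of this family of size $<\rho$ is as required.

Now let $\tau$ be a $P$-name for an ordinal, and let $G_0$ be $P_0$-generic. In $V[G_0]$, let $S(\tau)$ be the set of all $v$ such that $p\wedge\sigma\Vdash_P\tau=v$ for some $p\in G_0$ and some $\sigma$ promised by $p$. By (B), distinct values $v$ come from incompatible functions $\sigma$. Since $\kappa^{<\kappa}=\kappa$ in $V[G_0]$, we get $|S(\tau)|\leq\kappa$. So, given $P$-names $\tau_\eta$ ($\eta<\rho$) and a condition $p$, there are $q\leq_0p$ and a set $X$ of size $\rho$ such that $q$ forces in $P_0$ that every $S(\tau_\eta)$ is included in $X$. If $r\leq q$ and $r\Vdash_P\tau_\eta=v$, then Lemma 1(1) gives a $\leq_0$-extension of $q$ that forces $v\in S(\tau_\eta)$. Thus $q\Vdash_P\tau_\eta\in X$ for all $\eta$.

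Preservation of cofinalities follows from this and Lemma 1(3).
\qed
\enddemo

The next lemma says that $\kappa$ many values of any function on a level $\mu$ can be decided using only coordinates of higher level.

\proclaim{Lemma 4}
Let $\mu\in L_i$ with $i<m$. Let $\Cal J$ be a family of fewer than $\mu$ subsets of $I$ such that every small subset of $I$ is included in one of them. Suppose $p\Vdash_P\dot y:\mu\to2$. Then there are $q\leq p$, $J\in\Cal J$, and for $\xi<\kappa$ distinct ordinals $\alpha_\xi<\mu$, values $v_\xi\in2$, and functions $\sigma_\xi\in Fn(J\cap I_{>\mu})$ with pairwise disjoint domains, such that $q$ promises $\sigma_\xi$ and
$$
q\wedge\sigma_\xi\Vdash_P\dot y(\alpha_\xi)=v_\xi .
$$
\endproclaim

\demo{Proof of Lemma 4}
Say that $r$ {\it reads\/} $(\alpha,\sigma)$ if $r$ promises $\sigma$ and $r\wedge\sigma$ decides $\dot y(\alpha)$ in $P$. This is inherited by $\leq_0$-extensions. For $\tau\in Fn(I_{\leq\mu})$ and $J\in\Cal J$, let $\dot W_{\tau,J}$ be the $P_0$-name for the set of $\alpha<\mu$ such that some member of the generic filter reads a pair $(\alpha,\sigma)$ with
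$$
\sigma\res I_{\leq\mu}=\tau\quad\text{and}\quad\dom(\sigma)\subset J. \tag{$\dag$}
$$

We claim that some $p_1\leq_0p$ forces some $\dot W_{\tau,J}$ to be unbounded in $\mu$. Suppose instead that $p$ forces all these sets to be bounded. For any condition $p'$ there are fewer than $\mu$ pairs $(\tau,J)$ with $\dom(\tau)\subset\dom(p')$. By Lemma 3 there is a $P_0$-name $\dot\beta(p')$ for an ordinal below $\mu$ which $p$ forces to bound all the corresponding sets. Take a suitable $M$ containing the map $p'\mapsto\dot\beta(p')$, take $q\leq_0p$ as in Lemma 2, and let $\delta=\sup(M\cap\mu)$. Some extension of $q$ in $P$ decides $\dot y(\delta)$. By Lemma 1(1), some $r\leq_0q$ reads a pair $(\delta,\sigma)$ with $\dom(\sigma)\subset A_q$. By Lemma 2(2), $\dom(\sigma)\subset\dom(p')$ for some $p'\in M$. Then $r$ forces $\delta\leq\dot\beta(p')$, whereas $q$ forces $\dot\beta(p')\in M\cap\mu$. This contradiction proves the claim.

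Fix such $p_1,\tau,J$. Take a new suitable $M$ containing them, and $q_1\leq_0p_1$ as in Lemma 2. Some $r\leq_0q_1$ reads a pair $(\alpha^*,\sigma^*)$ that satisfies $(\dag)$ and has $\alpha^*\notin M$. Let $\sigma^0=\sigma^*\res(I\cap M)$. Then $\tau\subset\sigma^0\in M$.

We choose pairs $(\alpha_\xi,\sigma'_\xi)\in M$, all read by $r$, by recursion on $\xi<\kappa$. Let $F=\dom(\sigma^0)\cup\bigcup_{\eta<\xi}\dom(\sigma'_\eta)$. Let $D$ be the set of conditions that read some $(\alpha,\sigma)$ satisfying $(\dag)$ with
$$
\alpha\notin\{\alpha_\eta:\eta<\xi\}\quad\text{and}\quad\sigma\res F=\sigma^0 .
$$
Then $D\in M$, and $(\alpha^*,\sigma^*)$ witnesses $r\in D$. By Lemma 2(1), $r\leq_0r'$ for some $r'\in D\cap M$. Let $(\alpha_\xi,\sigma'_\xi)\in M$ witness $r'\in D$.

Finally, put $q=r\wedge\sigma^0$ and $\sigma_\xi=\sigma'_\xi\setminus\sigma^0$, and let $v_\xi$ be the value forced by $r\wedge\sigma'_\xi$.
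\qed
\enddemo

\demo{Proof of the theorem, part 1}
Let $p^0$ be the condition whose free coordinates are all those of the top level $\lambda_m^+$, with nothing determined and no promises. Let $G$ be $P$-generic with $p^0\in G$. By Lemmas 1 and 3, $V[G]$ has the same cofinalities and the same small sets of ordinals as $V$. By Facts 1 and 2, it suffices to prove the following in $V[G]$:
\roster
\item"(I)" $\n\theta\geq\lambda_i$ whenever $\theta_i\leq\theta<\theta_{i+1}$;
\item"(II)" $2^\kappa\leq\lambda_0$;
\item"(III)" $\n{\theta_i}\leq\lambda_i$ for $1\leq i\leq m$.
\endroster

{\it Proof of\/} (I). Let $\kappa\leq\rho<\lambda_i$, and consider $\rho$ maximal antichains of $Fn(\theta)$ in $V[G]$. Each has size $\leq\kappa$, so together they involve at most $\rho$ points of $\theta$. Replacing $\theta$ by $\min(\theta,\rho)$, we can choose $\mu\in L_i$ with $\mu>\theta$. Let $p\leq p^0$ force that the antichains are $\{\dot d_{\eta,\zeta}:\zeta<\kappa\}$, for $\eta<\rho$. By Lemma 3 there are $q\leq p$ and a set $E$ of at most $\rho$ conditions below $p^0$ such that $q$ forces each $\dot d_{\eta,\zeta}$ to be decided by a member of $E\cap\dot G$.

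Fewer than $\lambda_i$ points of $I_\mu$ are determined by members of $E\cup\{q\}$. Indeed, there are at most $\rho\cdot\mu$ of them if $i<m$, and at most $\rho$ if $i=m$. Choose a set $A\subset I_\mu$ of size $\theta$ avoiding these points, and identify $A$ with $\theta$. Let $q'$ be $q$ with all points of $A$ made free. We claim that $q'$ forces $x_G\res A$ to extend a member of each antichain.

Let $r\leq q'$ and $\eta<\rho$. The function $s=s_r\res A$ is small. So there are $r_1\leq r$, $e\in E$, $\zeta<\kappa$ and a function $d$ compatible with $s$, such that $r_1\leq e$ and $e\Vdash\dot d_{\eta,\zeta}=d$. Put
$$
r_2=(r_1\res(I\setminus A))\cup(s\cup d,\ A\setminus\dom(s\cup d),\ \emptyset).
$$
Since $A$ lies in a single level, promises restricted to $A$ impose nothing. Also $e$ determines no point of $A$. By (A), $r_2\leq r$ and $r_2\leq e$, and $r_2$ forces $\dot d_{\eta,\zeta}\subset x_G\res A$.

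{\it Proof of\/} (II). Let $\dot Z$ be a name for a subset of $\kappa$, and let $p$ be a condition. Take $M$, $C$ and $q$ as in Lemma 2, with $\dot Z\in M$. Let $T$ be the set of pairs $(\eta,e)$ such that $\dom(e)\subset C$ and $e\cup(q\res(I\setminus C))\Vdash_P\eta\in\dot Z$. We claim that
$$
q\Vdash_P\dot Z=\{\eta:(\exists e\in\dot G)\ (\eta,e)\in T\}.
$$
The inclusion from right to left follows from (A). For the other, let $r\leq q$ force $\eta\in\dot Z$. By Lemma 1(1), some $r_1\leq_0q$ promises a function $\sigma^*$ with $r_1\wedge\sigma^*\leq r$. Let $D\in M$ be the set of conditions $e$ that promise some $\sigma\supset\sigma^*\res C$ with $e\wedge\sigma\Vdash_P\eta\in\dot Z$. Then $r_1\in D$. Take $r'\in D\cap M$ as in Lemma 2(1), with a witness $\sigma\in M$. Since $\dom(\sigma)\subset C$, the functions $\sigma$ and $\sigma^*$ are compatible. The condition $r_2=r_1\wedge(\sigma\cup\sigma^*)$ extends $r$, and
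$$
(r_2\res C)\cup(q\res(I\setminus C))\leq r'\wedge\sigma .
$$
Thus $(\eta,r_2\res C)\in T$, which proves the claim.

In $V$ there are $\lambda_0^\kappa=\lambda_0$ possible sets $C$, and for each of them at most $\kappa^{++}\leq\lambda_0$ possible sets $T$. This gives (II).

{\it Proof of\/} (III). Let $\theta=\theta_i$ and $H=I_{>\theta}$, so that $|H|=\lambda_i$. Work in $V$. By (a) and GCH, $H$ is the union of a $\subset$-chain $\langle H_\zeta:\zeta<\kappa\rangle$ with $|H_\zeta|^\kappa\leq\lambda_i$. (If $\cof(\lambda_i)>\kappa$, take $H_\zeta=H$.) A {\it test\/} is a sequence $\langle(t_\xi,\sigma_\xi):\xi<\kappa\rangle\in V$ with the following property: for some $\zeta<\kappa$ and some cardinal $\nu\leq\theta$ with $\nu^\kappa\leq\lambda_i$, all $\sigma_\xi$ belong to $Fn(H_\zeta)$, and the $t_\xi$ are members of $Fn(\nu)$ with pairwise disjoint domains. There are at most $\lambda_i$ tests. Note that $\nu=\theta$ is allowed if $\theta$ is regular or $\cof(\theta)<\kappa$.

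In $V[G]$, each test defines the open set
$$
U=\{y\in2^\theta:(\exists\xi<\kappa)\ \sigma_\xi\subset x_G\text{ and }t_\xi\subset y\}.
$$
This set is dense if $\sigma_\xi\subset x_G$ for $\kappa$ many $\xi$. So, given $p\Vdash\dot y:\theta\to2$, it suffices to find a test and an extension of $p$ forcing that $U$ is dense and $\dot y\notin U$.

\underbar{Case (i)}: $\theta$ is regular. Apply Lemma 4 with $\mu=\theta$ and $\Cal J=\{H_\zeta\cup I_{\leq\theta}:\zeta<\kappa\}$, and let $t_\xi=\{(\alpha_\xi,1-v_\xi)\}$. By (C), the condition $q$ and the test $\langle(t_\xi,\sigma_\xi):\xi<\kappa\rangle$ are as required.

\underbar{Case (ii)}: $\theta$ is singular. Then $\kappa>\omega$ by (b). Let $\gamma=\cof(\theta)$ if $\cof(\theta)<\kappa$, and $\gamma=\omega$ otherwise. We apply Lemma 4 successively to $\dot y\res\mu_n$, for increasing levels $\mu_n\in L_{i-1}$ ($n<\gamma$), obtaining $\alpha_{n,\xi}$, $v_{n,\xi}$ and $\sigma_{n,\xi}$. Using Lemma 1, we arrange that the conditions form a $\leq^*$-decreasing sequence below $p$, and we let $q$ be a lower bound.

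If $\cof(\theta)<\kappa$, the $\mu_n$ enumerate $L_{i-1}$, and $\Cal J$ is as in case (i). If $\cof(\theta)\geq\kappa$, we use
$$
\Cal J=\{H_\zeta\cup I_{\leq\mu}:\zeta<\kappa,\ \mu\in L_{i-1}\},
$$
and we choose $\mu_{n+1}$ so large that the set $J$ obtained at step $n$ is included in $H\cup I_{\leq\mu_{n+1}}$; here $\sup_n\mu_n<\theta$. In either situation we have:
\roster
\item"($\ddag$)" for each level $\mu<\theta$, the set of $n$ such that some $\dom(\sigma_{n,\xi})$ meets $I_\mu$ is bounded in $\gamma$.
\endroster
After discarding fewer than $\kappa$ indices $\xi$, we may assume that $q$ promises every $\sigma_{n,\xi}$ and that $q\wedge\sigma_{n,\xi}\Vdash\dot y(\alpha_{n,\xi})=v_{n,\xi}$.

Let $g_{n,\xi}$ be the union of $\dom(\sigma_{n,\xi})$ and the domains of those promises of $q$ that meet it. These sets are small, and for fixed $n$ each coordinate lies in fewer than $\kappa$ of them. By a recursion of length $\kappa$ we may therefore pass, for each $n$, to a subsequence, so that all the sets $g_{n,\xi}$ are pairwise disjoint and all the ordinals $\alpha_{n,\xi}$ are distinct.

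Take any member of $[q]$ and overwrite it with all the $\sigma_{n,\xi}$. The resulting function $x$ is still in $[q]$, because each promise of $q$ is affected by at most one $\sigma_{n,\xi}$, and only on finitely many levels. Put
$$
g_\xi=\bigcup_{n<\gamma}g_{n,\xi},\qquad
\sigma_\xi=\bigcup_{n<\gamma}\sigma_{n,\xi},\qquad
t_\xi=\{(\alpha_{n,\xi},1-v_{n,\xi}):n<\gamma\}.
$$
Form $q'$ from $q$ by replacing, for each nonempty $g_\xi$, the promises inside $g_\xi$ by the single promise $x\res g_\xi$. Then $q'\leq_0q$, and $q'$ promises every $\sigma_\xi$.

The sequence $\langle(t_\xi,\sigma_\xi\res H):\xi<\kappa\rangle$ is a test, with $\nu=\sup_n\mu_n$. By (C), $q'$ forces its open set $U$ to be dense. Suppose that $q'\in G$ and $\sigma_\xi\res H\subset x_G$. Then $x_G$ differs from $\sigma_\xi$ on only finitely many levels, all below $\theta$. By $(\ddag)$, $\sigma_{n,\xi}\subset x_G$ for some $n$. Hence $y(\alpha_{n,\xi})=v_{n,\xi}$, where $y$ is the value of $\dot y$, and so $t_\xi\not\subset y$. Thus $q'$ forces $\dot y\notin U$.
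\qed
\enddemo

\remark{Remark 1}
In case (ii) the functions $t_\xi$ are infinite, so that argument needs $\kappa>\omega$. Lemma 4 needs $\nu^{<\kappa}<\mu$ for all $\nu<\mu$. The next Proposition shows that neither limitation can be removed in general, and it proves part 2 of the Theorem. It does not assume GCH. The first assertion in its clause (1) is not new. For $\kappa=\omega$ it is Miller's theorem [M], and our proof is the argument with infinitely often equal functions of [M] and [Ba], which was carried over to inaccessible cardinals in [L] (see also [BBFM]).
\endremark

\proclaim{Proposition}
\roster
\item If $\kappa=\omega$ or $\kappa$ is strongly inaccessible, then $\cof(\n\kappa)>\kappa$, and $\cof(\n\theta)\geq\kappa$ for all $\theta\geq\kappa$.
\item If $\kappa=\omega$, then no drop is singular.
\item If $\kappa$ is strongly inaccessible and $\cof(\nu)<\kappa<\nu$, then $\n{\nu^+}=\n\nu$.
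\endroster
\endproclaim

\demo{Proof}
By Facts 1 and 3 we need only consider $\theta,\nu^+\leq2^\kappa$. We use two tools.

First, if $\kappa^{<\kappa}=\kappa$ and $\theta\leq2^\kappa$, then $(2^\theta)_\kappa$ has a dense subset of size $\kappa$ [EK]. So there are $z_k:\theta\to2$ ($k<\kappa$) such that each $t\in Fn(\theta)$ is contained in $z_k$ for unboundedly many $k$.

Second, given fewer than $\n\theta$ dense subsets of $Fn_\kappa(\theta,\kappa)$, some $c:\theta\to\kappa$ extends a member of each. To see this, associate with $w:\theta\times\kappa\to2$ the partial function $\alpha\mapsto\min\{k:w(\alpha,k)=1\}$. For each of the dense sets, the $w$ whose associated function extends one of its members form a dense open set.

(1) A {\it block sequence\/} is a sequence of $\kappa$ nonempty members of $Fn(\theta)$ with pairwise disjoint domains. A function {\it meets\/} it if it extends one of its terms. The functions meeting a block sequence form a dense open set. Conversely, let $U$ be dense open and $X\subset\theta$ small. Since $2^{|X|}<\kappa$, we can treat the members of $2^X$ one after another and find $t\in Fn(\theta\setminus X)$ all of whose total extensions lie in $U$. Iterating, we get a block sequence such that every function meeting it lies in $U$. Thus $\n\theta$ is the least size of a family of block sequences that are not all met by one function.

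Let $\lambda=\n\kappa$, and suppose $\cof(\lambda)\leq\kappa$. Then for any $\lambda$ functions from $\kappa$ to a set of size $\kappa$, some function agrees with each of them at $\kappa$ many points. Indeed, split the family into $\cof(\lambda)$ subfamilies of size $<\lambda$, split $\kappa$ into as many sets of size $\kappa$, and apply the second tool to each subfamily on its own set.

Let $\Cal T$ be a family of $\lambda$ block sequences on $\kappa$. For $T\in\Cal T$ choose $f_T(\delta)<\kappa$ so that the interval $[\delta,f_T(\delta))$ includes the domains of two terms of $T$, one lying entirely above the other. Let $g:\kappa\to\kappa$ agree with each $f_T$ at $\kappa$ many points. Partition $\kappa$ into consecutive bounded intervals $K_\gamma$ ($\gamma<\kappa$) such that $[\delta,g(\delta))\subset K_\gamma\cup K_{\gamma+1}$ for $\delta\in K_\gamma$. Then for each $T$ there are $\kappa$ many $\gamma$ such that $K_\gamma$ includes the domain of a term of $T$.

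For $\beta<\kappa$, let $\Cal E_\beta$ be the set of small functions $e$ with $\dom(e)\subset\kappa$, $|\dom(e)|>|\beta|$ and $e(\gamma)\in Fn(K_\gamma)$ for all $\gamma\in\dom(e)$. It has size $\kappa$. Choose $h_T(\beta)\in\Cal E_\beta$ all of whose values are terms of $T$, and let $h\in\prod_\beta\Cal E_\beta$ agree somewhere with each $h_T$. Recursively choose distinct $\gamma_\beta\in\dom(h(\beta))$. Any total extension of $\bigcup_\beta h(\beta)(\gamma_\beta)$ meets every $T\in\Cal T$. This contradicts $\lambda=\n\kappa$.

Now let $\lambda=\n\theta$, and suppose $\cof(\lambda)<\kappa$. By what we just proved, $\lambda<\n\kappa$. Let $\Cal T=\bigcup_{j<\cof(\lambda)}\Cal T_j$ be a family of block sequences on $\theta$, with $|\Cal T_j|<\lambda$. By the second tool there are $\pi_j:\theta\to\kappa$ such that, for all $T\in\Cal T_j$ and $\gamma<\kappa$, we have $\pi_j\geq\gamma$ on the domain of some term of $T$. The pointwise supremum $\pi:\theta\to\kappa$ of the $\pi_j$ has this property for all $T\in\Cal T$. For $c:\kappa\to\kappa$ put
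$$
y_c(\alpha)=z_{c(\pi(\alpha))}(\alpha).
$$
Let $T\in\Cal T$ and $e\in Fn_\kappa(\kappa,\kappa)$. Choose a term $t$ of $T$ such that $\pi[\dom(t)]$ is disjoint from $\dom(e)$, and choose $k$ with $t\subset z_k$. Extend $e$ by the constant value $k$ on $\pi[\dom(t)]$. Then $y_c$ meets $T$ for every $c$ containing this extension. Such extensions are thus dense for each $T$. Since $\lambda<\n\kappa$, some $y_c$ meets all members of $\Cal T$, a contradiction.

(2) Suppose that $\theta$ is a singular drop, and let $\lambda={\frak n}_\omega^\theta\geq\theta$. Let $\Cal D$ be a family of $\lambda$ dense subsets of $Fn(\theta)$. Partition $\theta$ into infinite sets $B_j$ ($j<\cof(\theta)$) of size $<\theta$. Construct an increasing chain of elementary submodels $N_j$ of size $\lambda$, and functions $w_j:B_j\times\omega\to2$ with $w_j\in N_{j+1}$, as follows. The model $N_0$ includes $\theta\cup\Cal D$ and contains the partition, and $w_j$ is generic over $N_j$, that is, it extends a member of every dense subset of $Fn(B_j\times\omega)$ in $N_j$. This is possible because $\lambda<{\frak n}_\omega^{|B_j|}$.

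The columns $w_{j,k}=w_j(\cdot,k)$, for $k<\omega$, are dense in $2^{B_j}$, and each is generic over $N_j$. For $e\in Fn_\omega(\cof(\theta),\omega)$ put $y_e=\bigcup_{j\in\dom(e)}w_{j,e(j)}$. By the product lemma, $y_e$ is generic over $N_0$ for $Fn(\dom(y_e))$. So each $D\in\Cal D$ has a member $d$ compatible with $y_e$. By the density of the columns, $d\subset y_{e'}$ for some $e'\supset e$. Hence the set of $e$ such that $y_e$ extends a member of $D$ is dense. As $\lambda<{\frak n}_\omega^{\cof(\theta)}$, some $c:\cof(\theta)\to\omega$ extends a member of each of these sets. Then $\bigcup_jw_{j,c(j)}$ extends a member of every $D\in\Cal D$, a contradiction.

(3) Choose distinct sets $a_\alpha\subset\nu$ of size $\cof(\nu)$, for $\alpha<\nu^+$. Since $\kappa$ is strongly inaccessible, every small set includes fewer than $\kappa$ of them. Take the functions $z_k$ for $\theta=\nu^+$. For $c:\nu\to\kappa$ put
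$$
y_c(\alpha)=z_{\sup c[a_\alpha]}(\alpha)\qquad(\alpha<\nu^+).
$$
Let $D\subset Fn(\nu^+)$ be dense and $e\in Fn_\kappa(\nu,\kappa)$. For $c\supset e$, the values $y_c(\alpha)$ with $a_\alpha\subset\dom(e)$ depend only on $e$, and they form a small function. Extend it to some $d\in D$. Choose $k$ above all values of $e$ with $d\subset z_k$. Extend $e$ by the constant value $k$ on all new points of $\bigcup_{\alpha\in\dom(d)}a_\alpha$. Then $d\subset y_c$ for every $c$ containing this extension. By the second tool, $\n{\nu^+}\geq\n\nu$.
\qed
\enddemo

\remark{Remark 2}
Let $\kappa$ be any uncountable regular cardinal. By Fact 1 there are no drops unless $\kappa^{<\kappa}=\kappa$. Given this, the proof of (3) needs only $\nu^+$ nonempty small subsets of $\nu$ such that no small set includes $\kappa$ of them. Such a family exists if $\square_\nu$ holds, for then there are $\nu^+$ cofinal subsets of $\nu$ of order type $\cof(\nu)$, any $\nu$ of which have pairwise disjoint tails ([CFM] \S4). Now $\square_\nu$ holds in every cardinal preserving extension of the constructible universe, so (b) is necessary in all such extensions. Over the constructible universe, then, the Theorem lists all the patterns whose values have cofinality $>\kappa$, for every regular $\kappa$.

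Two questions about successor cardinals $\kappa$ remain open here: whether (a) is necessary, and whether (b) can fail when the square principles do.
\endremark

\Refs
\widestnumber\key{BBFM}

\ref\key Ba \by T. Bartoszy\'nski \paper Combinatorial aspects of measure and category \jour Fund. Math. \vol 127 \yr 1987 \pages 225--239 \endref

\ref\key BBFM \by J. Brendle, A. Brooke-Taylor, S.-D. Friedman and D. Montoya \paper Cicho\'n's diagram for uncountable cardinals \jour Israel J. Math. \vol 225 \yr 2018 \pages 959--1010 \endref

\ref\key CFM \by J. Cummings, M. Foreman and M. Magidor \paper Squares, scales and stationary reflection \jour J. Math. Log. \vol 1 \yr 2001 \pages 35--98 \endref

\ref\key EK \by R. Engelking and M. Kar\l owicz \paper Some theorems of set theory and their topological consequences \jour Fund. Math. \vol 57 \yr 1965 \pages 275--285 \endref

\ref\key FSS \by S. Fuchino, S. Shelah and L. Soukup \paper Sticks and clubs \jour Ann. Pure Appl. Logic \vol 90 \yr 1997 \pages 57--77 \endref

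\ref\key Ka \by A. Kanamori \paper Perfect-set forcing for uncountable cardinals \jour Ann. Math. Logic \vol 19 \yr 1980 \pages 97--114 \endref

\ref\key L \by A. Landver \paper Baire numbers, uncountable Cohen sets and perfect-set forcing \jour J. Symbolic Logic \vol 57 \yr 1992 \pages 1086--1107 \endref

\ref\key L2 \by A. Landver \paper Finite combinations of Baire numbers \paperinfo arXiv:math/9209207 \yr 1992 \endref

\ref\key M \by A. W. Miller \paper The Baire category theorem and cardinals of countable cofinality \jour J. Symbolic Logic \vol 47 \yr 1982 \pages 275--288 \endref

\endRefs
\enddocument
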